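\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\thepunct. #1}}
\newcommand{\pr}[1]{\par\smallskip{\sc #1}}
\newcommand{\fin}{\hfill$\square$\par\smallskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{propositionA}{Proposition A}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hier}{Hier}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ba}{Ba}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\wt}{wt}
\def\cT{\mathcal T}\def\cS{\mathcal S}\def\cA{\mathcal A}
\def\cM{\mathcal M}\def\cH{\mathcal H}\def\cO{\mathcal O}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\R{\mathbb R}
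\def\la{\langle}\def\ra{\rangle}\def\ov{\overline}
\def\le{\leqslant}\def\ge{\geqslant}
\def\eps{\varepsilon}\def\kappa{\varkappa}
\def\1{\mathbf 1}\def\sM{\mathsf M}

\begin{document}

\begin{center}
\bf\Large
Spherical functions on groups of spheromorphisms of Bruhat--Tits trees admit no effective classification
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
Let $G$ be the Neretin group of spheromorphisms of a homogeneous tree of finite valence, and $K$ the automorphism group of the tree. Neretin proved that $K$ is spherical in $G$ and asked whether the spherical functions can be classified. We show that they cannot be listed by an algorithm, even approximately and even locally: any list that is dense in some open set of spherical functions solves the halting problem, and so does a single generic spherical function. This follows from two structure theorems and Lin's theorem $\mathrm{MIP}^{\mathrm{co}}=\mathrm{coRE}$. First, spherical functions are the extreme points of the Poulsen simplex, so the spherical dual is homeomorphic to $\ell^2$. Second, every pair of commuting von Neumann algebras in a separable Hilbert space is realized inside the algebras of two complementary balls in some spherical representation.}

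\section{Introduction}

\punct{The problem.}
Let $n\ge2$, and let $\cT_n$ be the tree all of whose vertices have valence $n+1$. An oriented edge $e$ determines the {\it branch} $\Br[e]$, i.e., the half of the tree containing the head of $e$, and the {\it ball} $\Ba[e]$, i.e., the set of ends of this branch. The reversed edge is $\ov e$. A {\it spheromorphism} is a homeomorphism of the boundary that is given by isomorphisms of branches on the balls of some finite partition. Throughout the paper
$$
G=\Hier(\cT_n),\qquad K=\Aut(\cT_n)
$$
are the locally compact group of spheromorphisms and its open subgroup of tree automorphisms. By $G[e]$ we denote the group of spheromorphisms trivial outside $\Ba[e]$. We fix two opposite edges $e_+$ and $e_-=\ov{e}_+$.

Neretin introduced $G$ as a $p$-adic counterpart of the group of diffeomorphisms of the circle, and constructed its first representations with $K$-fixed vectors in Fock spaces, see \cite{Ner2}. In \cite{Ner} he proved that $K$-fixed vectors in an irreducible unitary representation of $G$ form a space of dimension $\le1$. He also obtained a further series from Nessonov's representations \cite{Ness} of the infinite symmetric group, and posed four questions. The second one was settled by Caprace, Le~Boudec, and Matte~Bon \cite{CLM}: the group $G$ is not of type I. Since then the regular representation was shown to be factorial (Morando \cite{Mor}) and the reduced $C^*$-algebra to be simple (Kamagami \cite{Kam}). Our topic is the first question, on the possibility of a classification of spherical functions.

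\punct{The spherical dual.}
Denote by $\cS$ the set of positive definite $K$-biinvariant functions $\Phi$ on $G$ with $\Phi(1)=1$. There are countably many double cosets, so $\cS$ is a metrizable convex compact set under pointwise convergence. Each $\Phi\in\cS$ has the form $\la\rho(g)\Omega,\Omega\ra$, where $\Omega$ is a cyclic $K$-fixed vector of a unitary representation $\rho$. The function $\Phi$ is extreme iff $\rho$ is irreducible. In this case $\Phi$ and $\rho$ are called {\it spherical}. Spherical functions form a $G_\delta$-subset $\Sph\subset\cS$, the {\it spherical dual}.

To speak about algorithms, identify each of the branches $\Br[e_\pm]$ with the tree of words in $n$ letters. Spheromorphisms acting by replacements of prefixes form a Higman--Thompson group $V$. Its elements are finite tables, and its multiplication is computable. The group $V$ is dense in $G$, and $V\cap G[e_\pm]$ is dense in $G[e_\pm]$. For $f\in\ell^1(V)$ we set
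$$
\Phi(f)=\sum_g f(g)\Phi(g),\qquad \Max(f)=\max_{\Phi\in\Sph}\operatorname{Re}\Phi(f)=\max_{\Phi\in\cS}\operatorname{Re}\Phi(f).
$$
A {\it table} of a sequence $\Phi_i\in\cS$ is an oracle that, given $i$, $g\in V$, and $r$, returns an element of $\Q(\sqrt{-1})$ within $2^{-r}$ of $\Phi_i(g)$. Tables of other functions are understood in the same way.

\punct{The results of the paper.}
By Lindenstrauss, Olsen, and Sternfeld \cite{LOS}, up to an affine homeomorphism there is a unique metrizable Choquet simplex, other than a point, whose extreme points are dense. It is called the {\it Poulsen simplex}. Its extreme boundary is homeomorphic to $\ell^2$, and every metrizable Choquet simplex occurs as its closed face.

\begin{theorem}\label{th:1}
The set $\cS$ is the Poulsen simplex. In particular, $\Sph$ is homeomorphic to the Hilbert space $\ell^2$.
\end{theorem}

\begin{theorem}\label{th:2}
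Let $\cM_+$, $\cM_-$ be commuting von Neumann algebras in a separable Hilbert space $Z$. There are a spherical representation $\rho$ of $G$ in a space $H$, an isometry $J:Z\to H$, and injective normal $*$-homomorphisms {\rm(}not necessarily unital{\rm)}
$$
\alpha_\pm:\cM_\pm\to\rho(G[e_\pm])''
\qquad\text{such that}\qquad
\alpha_\pm(x)J=Jx\quad\text{for all $x\in\cM_\pm$.}
$$
\end{theorem}

\begin{theorem}\label{th:3}
The halting problem is decidable from each of the following:

{\rm a)} a table of any sequence in $\cS$ whose closure contains a nonempty open subset of $\Sph$;

{\rm b)} a table of any one function from a certain dense $G_\delta$-subset of $\Sph$;

{\rm c)} a table of the function $\Max$ on the group algebra of $V$ over $\Q(\sqrt{-1})$.

\noindent In particular, every sequence of spherical functions produced by an algorithm is nowhere dense in $\Sph$.
\end{theorem}

The word `classification' has no formal definition, so let us say in which sense this answers Neretin's question. Classifications such as those of Thoma \cite{Tho} and Nessonov \cite{Ness} give spherical functions by computable formulas, and one can enumerate a dense set of values of the parameters. Theorem \ref{th:3} excludes any description of this kind. This remains so if we allow an enumerable collection of series, infinitely many parameters, and arbitrary passages to the limit.

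\punct{Related works.}
The closest analog of Theorem \ref{th:1} is the theorem of Orovitz, Slutsky, and Vigdorovich \cite{OSV} on traces of free groups. For invariant measures the same phenomenon was found by Glasner and Weiss \cite{GW}. The description of positive definite functions by kernels on finite trees in Section \ref{s:simplex} combines Neretin's bi-thorns with the approach of Jones \cite{Jon} to Thompson groups. The main work is the proof of Theorem \ref{th:2} in Sections \ref{s:family}--\ref{s:local}. It borrows the picture of a tagged particle from interacting particle systems (Spitzer \cite{Spi}), and the noncommutative union bound from quantum information theory (Sen \cite{Sen}). Theorem \ref{th:3} depends on Lin's theorem \cite{Lin}, which is stated in Section \ref{s:halt}. On computability of norms in group $C^*$-algebras, see Fritz, Netzer, Thom \cite{FNT} and Goldbring, Sinclair \cite{GS}.

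\punct{Some questions.}

1) Are spherical functions that are individually computable dense in $\Sph$?

2) Do Theorems \ref{th:2}--\ref{th:3} have analogs for the pairs $\mathrm{Th}\supset\mathrm{PSL}(2,\Z)$ and $\mathrm{Diff}(S^1)\supset\mathrm{PSL}(2,\R)$ discussed in \cite{Ner}? Our proof uses spheromorphisms that do not preserve a cyclic order.

\section{The simplex of biinvariant functions}\label{s:simplex}

\punct{Notation and two lemmas.}
Fix $h\in K$ that shifts a two-sided geodesic by one step, and an oriented edge $e_0$ leaving this geodesic. The balls $h^m\Ba[e_0]$ are pairwise disjoint. A spheromorphism agrees with an automorphism on some ball, the complement of a ball is a ball, and $K$ is transitive on balls. Hence
\begin{equation}\label{eq:KGK}
G=K\cdot G[e_0]\cdot K.
\end{equation}
In the next two proofs $(\rho,H,\Omega)$ is the cyclic representation defined by $\Phi\in\cS$, and $P$ is the projection onto the $K$-fixed vectors.

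\begin{lemma}\label{l:simplex}
The set $\cS$ is a Choquet simplex.
\end{lemma}

\pr{Proof.}
We start with a variant of the commutativity argument from \cite{Ner}. The index 2 subgroup of $K$ preserving the bipartition of $\cT_n$ has the Howe--Moore property \cite{LM}, so it fixes every vector fixed by $h^2$. Therefore $h$-fixed vectors are $K$-fixed, and the Ces\`aro means of $\rho(h^{\pm m})$ converge to $P$. Let $g_1,g_2\in G[e_0]$. For $m\ne0$ the elements $g_1$ and $h^mg_2h^{-m}$ commute, whence
$$
P\rho(g_1)\rho(h^m)\rho(g_2)P=P\rho(g_2)\rho(h^{-m})\rho(g_1)P.
$$
Averaging and using \eqref{eq:KGK}, we see that all operators $P\rho(g)P$ commute.

These operators generate a commutative $*$-algebra in $PH$ with cyclic vector $\Omega$, so its commutant is commutative. The algebra $\rho(G)'$ embeds into this commutant by restriction to $PH$. Positive elements of $\rho(G)'$ are in an order-preserving bijection with the functions of the cone $\R_+\cS$ dominated by multiples of $\Phi$. Any two elements of the cone are dominated by their sum, and therefore have a greatest lower bound.
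\fin

\begin{lemma}\label{l:extreme}
Let $\Phi\in\cS$. Suppose that for each $g\in G[e_0]$ the Ces\`aro means of $\Phi(g^{-1}\cdot h^mgh^{-m})$ tend to $|\Phi(g)|^2$. Then $\Phi$ is spherical.
\end{lemma}

\pr{Proof.}
By the mean ergodic theorem, the projection of $\rho(g)\Omega$ to the $h$-fixed vectors has length $|\Phi(g)|$. Its projection to $\C\Omega$ has the same length. So $P\rho(g)\Omega\in\C\Omega$, and by \eqref{eq:KGK} this holds for all $g\in G$. Thus $PH=\C\Omega$. Since $\Omega$ is cyclic, $\rho(G)'$ consists of scalars.
\fin

\punct{Kernels on thorns.}\label{ss:kernels}
A {\it thorn} (a perfect thorn in the terminology of \cite{Ner}) is a nonempty finite subtree of $\cT_n$ together with the half-edges leaving it, which are called {\it spikes}. A thorn with $r$ vertices has $(n-1)r+2$ spikes, and the balls beyond them form a partition of the boundary. We say that a thorn $R$ {\it carries} $g\in G$ if on each of these balls $g$ is induced by an isomorphism of branches. The image balls then come from a thorn $R'$ with the same number of vertices. Every $g$ is carried by all sufficiently large thorns.

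Let $s$, $t$ be abstract thorns whose spikes are labeled bijectively by the same set $I$. Embed them in $\cT_n$ and map the branch beyond each spike of $s$ isomorphically onto the branch beyond the corresponding spike of $t$. The double coset of the resulting spheromorphism $g$ does not depend on the choices. For $\Phi\in\cS$ put $\kappa(s,t)=\Phi(g)$. This identifies $\cS$ with the set of functions $\kappa$ such that:

\smallskip
(i) $\kappa(s,t)$ does not change under a simultaneous relabeling;

(ii) it does not change under an {\it expansion}, i.e., when in both thorns the spike with a given label is replaced by an edge ending with the same $n$ new spikes;

(iii) for each $I$ the matrix $\kappa(s,t)$ is positive semidefinite with units on the diagonal.
\smallskip

Indeed, two thorns carrying $g$ can be expanded to a common one, so (i)--(ii) define a biinvariant function. If $R$ carries $g_1,\dots,g_r$, then the image thorns $t_i$, labeled by the spikes of $R$, satisfy $\Phi(g_jg_i^{-1})=\kappa(t_i,t_j)$. Every collection $t_1,\dots,t_r$ arises in this way.

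\punct{Proof of Theorem \ref{th:1}.}
An inner edge of a labeled thorn $s$ splits $I$ into two parts. Let $\Spl(s)$ be the set of these splittings; its cardinality $N$ depends only on $|I|$. Cut $s$ at the edges of a set $A\subset\Spl(s)$. We get $|A|+1$ thorns. Label each of their spikes by the subset of $I$ lying beyond it. Then the labels of a piece form a partition $C$ of $I$, and we denote this piece by $s_C$.

The collection of the partitions $C$ depends only on $A$. Namely, let $S$ be a part of a splitting from $A$. The piece adjacent to this edge on the side of $S$ is labeled by $I\setminus S$ and by the maximal proper subsets of $S$ among singletons and parts of splittings from $A$.

For $\Phi\in\cS$ with kernel $\kappa$ and $0<\eps<1$ set
\begin{equation}\label{eq:perc}
\kappa_\eps(s,t)=\sum_{A\subset\Spl(s)\cap\Spl(t)}\eps^{|A|}(1-\eps)^{N-|A|}\prod_C\kappa(s_C,t_C).
\end{equation}
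In other words, we cut the inner edges of $s$ independently with probability $\eps$ and take the mean of the product, which is declared to be $0$ if some cut edge is absent in $t$.

For a fixed $A$ the summand is a product of positive semidefinite kernels on the set $\{s:A\subset\Spl(s)\}$, extended by zero. So $\kappa_\eps$ satisfies (iii), and (i) is evident. An expansion creates one new common edge. If it is not cut, one of the pieces is expanded. If it is cut, we get an additional one-vertex piece contributing $1$. So (ii) also holds, and $\kappa_\eps$ defines a function $\Phi_\eps\in\cS$. Clearly, $\Phi_\eps\to\Phi$ as $\eps\to0$.

Let $g\in G[e_0]$, $g_1=g^{-1}$, $g_2=h^mgh^{-m}$. Choose thorns $R_1\subset\Br[e_0]$, $R_2\subset h^m\Br[e_0]$ that contain the roots of these branches and carry $g_1$, $g_2$ respectively. Then $g_1g_2$ is carried by the union of $R_1$, $R_2$, and the path joining them. This path has more than $m$ edges, and all of them are common for the thorn and its image. If at least one of them is cut, then by (ii) the product in \eqref{eq:perc} equals the product of the corresponding expressions for $g_1$ and $g_2$. The latter are independent random variables bounded by $1$. Hence
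$$
\bigl|\Phi_\eps(g_1g_2)-|\Phi_\eps(g)|^2\bigr|\le2(1-\eps)^m.
$$
By Lemma \ref{l:extreme}, $\Phi_\eps$ is spherical. So the extreme points of the simplex $\cS$ are dense. It is not a point, since it contains $1$ and the indicator of $K$.
\fin

\section{Spherical representations from random colorings}\label{s:family}

Here we attach a spherical representation of $G$ to each cyclic representation of $F\times F$, where $F$ is a free group. The idea is to draw in $\cT_n$ random copies of the universal cover of a finite graph, joined by bridges. A spheromorphism can slide the two ends of a bridge along two such covers, and this produces an element of $F\times F$. We also draw auxiliary lines, which will make the picture visible to the group algebra.

\punct{Configurations.}
Fix a finite connected graph $\Delta$ without loops and multiple edges such that:

--- all valences are $\le3$, and no two vertices of valence $3$ are adjacent;

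--- there is a unique vertex $0$ of valence $1$, and its neighbor $1$ has valence $2$;

--- the group $F=\pi_1(\Delta,1)$ has rank $2$.

\noindent For instance, take a subdivided theta-graph with a pendant path.

We color oriented edges of $\cT_n$ by a finite set of colors with an involution $c\mapsto\ov c$. A {\it type} of a vertex prescribes the colors of the $n+1$ outgoing edges, in any order. The {\it main types} are the vertices of $\Delta$ and three symbols $*$, $+$, $-$.

\smallskip
$\bullet$ {\it Track edges} are colored by oriented edges of $\Delta$, and $\ov{jj'}=j'j$. A vertex of type $j\in\Delta$ has one edge of color $jj'$ for each neighbor $j'$ of $j$. A vertex of type $*$, called a {\it particle}, has one edge of color $01$ and one of color $10$.

$\bullet$ {\it Bridge edges.} A particle has one edge of color $\beta$. A vertex of type $\pm$ has one edge of color $\ov\beta$ and one of color $\beta_\pm$, where $\ov\beta_+=\beta_-$.

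$\bullet$ {\it Legs.} Let $d_j\le3$ be the number of edges listed so far for a main type $j$. The other $n+1-d_j$ edges have color $\lambda_j$.

$\bullet$ {\it Line edges.} For each main type $j$ having legs there is one more type, a {\it $j$-bead}. It has $n-1$ edges of color $\ov\lambda_j$ and two edges of color $\ell_j=\ov\ell_j$.
\smallskip

A {\it configuration} is a coloring $y$ such that $y(\ov e)=\ov{y(e)}$, each vertex has one of these types, and there is no infinite path of particles. It is determined by the types of the vertices. Let $Y$ be the set of configurations. The {\it star} of a vertex is the coloring of its outgoing edges.

Edges of color $\ell_j$ form disjoint two-sided geodesics, the {\it $j$-lines}. Components formed by track edges are {\it tracks}. A track is obtained from the universal cover of $\Delta$, its {\it skeleton}, by inserting a finite (possibly empty) {\it stack} of particles into each edge over $01$. For a particle $a$, let $\tau(a)$ be the vertex of type $1$ at the end of its stack. Bridge edges form {\it bridges}, i.e., paths with types $*,+,-,*$. The end of a bridge $b$ adjacent to the vertex of type $\pm$ is denoted by $a_\pm(b)$.

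Legs and bridge edges are called {\it permanent}. Skeleton vertices with three track edges are {\it junctions}. Every vertex that is not a junction has a permanent edge. The neighbors of a junction in its track are neither junctions nor particles.

\punct{The measure.}
Assign distinct primes $k_j$ to the main types, and set $\theta=\frac14 n^{-\max k_j}$. Define weights of types by
$$
\wt(j)=1\ \ (j\in\Delta),\quad \wt(*)=\theta,\quad \wt(\pm)=\frac\theta2,\quad
\wt(\text{$j$-bead})=\frac{n+1-d_j}{n-1}\wt(j).
$$
Choose a type with probability proportional to its weight, and arrange its colors uniformly at random. Let $p(s)$ be the probability of a star $s$, and $q(c)$ the probability that a given edge gets the color $c$. The weights are chosen so that $q(c)=q(\ov c)$. Therefore there is a $K$-invariant probability measure $\mu$ for which a compatible collection of stars $s_v$ on a finite subtree $R$ has probability
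\begin{equation}\label{eq:mu}
\prod_{v\in R}p(s_v)\Big/\prod_{\text{inner edges $e$ of $R$}}q(y(e)).
\end{equation}
It is a Markov field: given the color of an edge, its two sides are independent. Given the color of a track edge, its head is a particle with probability at most $\theta/(1+\theta)$. In particular, $\mu$ is concentrated on $Y$.

{\it The shift $h$ is ergodic on $(Y,\mu)$.} By the Markov property, it suffices to check that the chain of colors along the axis of $h$ is irreducible. Its stationary distribution $q$ is positive, so transitions do not leave communicating classes. If $c_0,\dots,c_n$ are the colors of a type, then all transitions $\ov c_i\to c_{i'}$ with $i\ne i'$ are possible. As $n\ge2$, all $c_i$ and $\ov c_i$ lie in one class. Any two types are joined by a chain of types that can be adjacent, so there is only one class.

\punct{Rearrangements.}\label{ss:rearr}
A {\it rearrangement} $f:y\to y'$ of configurations is a permutation of the vertices of $\cT_n$ with the following properties.

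\smallskip
R1. It preserves types, and both $f$, $f^{-1}$ send all but finitely many edges to edges.

R2. It maps the set of permanent edges of $y$ onto that of $y'$.

R3. It maps each track onto a track and induces an isomorphism of skeletons.

R4. It maps each $j$-line $L$ onto a $j$-line, and $f|_L=\iota\sigma$. Here $\iota:L\to f(L)$ is an isometry, and $\sigma$ is a finitely supported permutation of $L$ moving each bead by a multiple of $k_j$.
\smallskip

Rearrangements form a groupoid. By R1, $f$ is an isomorphism on each branch outside a large thorn, so it induces a spheromorphism $g$.

\begin{lemma}\label{l:edge}
The pair $(g,y)$ determines $f$ and $y'$. If $g\Ba[e]=\Ba[e']$, then $f$ maps the vertices of $\Br[e]$ onto those of $\Br[e']$, and $y'(e')=y(e)$.
\end{lemma}

\pr{Proof.}
Permanent edges cut the tree into lines, tracks, and single vertices, and $f$ respects this decomposition. So for a permanent edge $d$ we have $f\Br[d]=\Br[fd]$ and $g\Ba[d]=\Ba[fd]$. This determines $f$ on the ends of permanent edges. A junction is the common neighbor of three such vertices, and $f$ preserves these adjacencies. Hence $f$ and $y'$ are determined.

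Let $v\in\Br[e]$ be an end of a permanent edge $d$, oriented so that $\Ba[d]\subset\Ba[e]$. If $d=e$, then $fd=e'$. Otherwise $\Ba[fd]\subsetneq\Ba[e']$, and both ends of $fd$ are in $\Br[e']$. In both cases $f(v)\in\Br[e']$. A junction in $\Br[e]$ has two track neighbors in $\Br[e]$, so its image also is in $\Br[e']$. The same applies to $\ov e$, therefore $f\Br[e]=\Br[e']$.

For permanent $e$ the colors agree by R1--R2. If $e$ lies on a $j$-line, the image of this line meets both sides of $e'$ and hence contains $e'$. If $e$ is a track edge, it lies on an edge of the skeleton joining the two sides of $e$. The image of this skeleton edge has the same color and passes through $e'$ in the same direction.
\fin

We say that $g$ is {\it admissible} at $y$ if it is induced by a rearrangement $f:y\to y'$, and write $gy=y'$. Let $Y_g$ be the set of such $y$. The {\it displacement} $\delta_{g,y}(a)\in F$ of a particle $a$ is the projection to $\Delta$ of the skeleton path from $\tau(fa)$ to $f(\tau(a))$. Multiplying paths from left to right, we have
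\begin{equation}\label{eq:cocycle}
\delta_{g'g,y}(a)=\delta_{g',gy}(fa)\,\delta_{g,y}(a).
\end{equation}
Elements of $K$ are admissible everywhere and displace nothing.

\smallskip
{\it Cutting principle.} If $g\Ba[e]=\Ba[e']$, then the conditions R1--R4 separate into two independent groups, one for each side of $e$. Indeed, only a line or a track passing through $e$ needs a comment. For a track, R3 says that $f$ is an isomorphism on each half of the skeleton, both halves being rooted at the skeleton edge containing $e$. For a $j$-line, number its beads and the beads of its image consecutively by integers, positive in $\Br[e]$ and $\Br[e']$. Since $f$ permutes the positive numbers, $\iota$ is the identity. So R4 says that on each half $f$ is a finitely supported permutation preserving residues modulo $k_j$.

The displacement of a particle is determined by its own side, since its old and new stacks lie on edges of the same rooted half. A color-preserving isomorphism of branches satisfies the conditions of its side and displaces nothing.

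\begin{lemma}\label{l:local}
{\rm a)} Let $R$ carry $g$, and let $R'$ be the image thorn. For $y\in Y_g$ the map $f$ sends $R$ onto $R'$. On the other branches it coincides with the isomorphisms defining $g$, preserves colors, and displaces nothing. The admissibility of $g$, the map $f|_R$, the stars of $gy$ on $R'$, and the displacements depend only on the stars of $y$ on $R$.

{\rm b)} The bijection $g:Y_g\to Y_{g^{-1}}$ preserves $\mu$.

{\rm c)} Let $g_i\in G[e_i]$, $i=1,2$, and let the balls $\Ba[e_i]$ be disjoint. Then $Y_{g_1g_2}=Y_{g_1}\cap Y_{g_2}$. The element $g_i$ changes and displaces nothing outside $\Br[e_i]$, and in $\Br[e_i]$ the displacements of $g_1g_2$ are those of $g_i$.
\end{lemma}

\pr{Proof.}
a) Apply Lemma \ref{l:edge} to all edges that are not inner edges of $R$, and then the cutting principle to the spikes.

b) The thorns $R$ and $R'$ have the same types of vertices and the same colors of spikes, counted with multiplicities. Hence they have the same colors of inner edges, and the same probability \eqref{eq:mu}. Given the stars on a thorn, the outer branches are independent, and their distributions depend only on the colors of the spikes.

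c) The balls of $e_1$, $e_2$, and of all edges outside the two branches are fixed by $g_1$ and $g_2$. Apply Lemma \ref{l:edge} to these edges, and cut at $e_1$, $e_2$.
\fin

\punct{The representation.}\label{ss:rep}
Let $\pi$ be a unitary representation of $F\times F$ in a space $Z$ with a cyclic unit vector $\xi$, and let $\varphi(\cdot)=\la\pi(\cdot)\xi,\xi\ra$. Put
$$
H_y=\bigotimes_{\text{bridges $b$ of $y$}}(Z,\xi),\qquad
\cH=\int^\oplus_Y H_y\,d\mu(y),\qquad \Omega(y)=\otimes_b\,\xi.
$$
(For measurability, index bridges by their middle edges.) For $y\in Y_g$ let $W_{g,y}:H_y\to H_{gy}$ be the unitary operator that applies
$\pi\bigl(\delta_{g,y}(a_+(b)),\delta_{g,y}(a_-(b))\bigr)$ to the factor $b$ and moves it to the place $f(b)$. All but finitely many displacements are trivial, so this is well defined. By \eqref{eq:cocycle}, $W_{g'g,y}=W_{g',gy}W_{g,y}$. Define partial isometries $T_g$ in $\cH$ by
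$$
(T_g\eta)(gy)=W_{g,y}\,\eta(y)\quad\text{for $y\in Y_g$},\qquad T_g\eta=0\quad\text{outside $Y_{g^{-1}}$}.
$$

The function $g\mapsto T_g$ is positive definite. Indeed, take $g_1,\dots,g_r\in G$ and $\eta_1,\dots,\eta_r\in\cH$. The relation $(i,y)\sim(j,g_j^{-1}g_iy)$ is a measure-preserving equivalence on $\{1,\dots,r\}\times Y$. Let $\nu(j,y)\le r$ be the size of a class, and let $\zeta(j,y)\in H_y$ be the sum of the values of the $\eta_i$ over the class, transported to $H_y$ by the operators $W$. Averaging over the classes, we get
$$
\sum_{i,j}\la T_{g_j^{-1}g_i}\eta_i,\eta_j\ra
=\sum_j\int\la\zeta(j,y),\eta_j(y)\ra\,d\mu
=\sum_j\int\frac{\|\zeta(j,y)\|^2}{\nu(j,y)}\,d\mu\ge0.
$$
By the Naimark dilation theorem, $T_g$ is the compression to $\cH$ of a unitary representation $\widetilde\rho$ of the abstract group $G$ in a larger space. If $\eta$ is supported by $Y_g$, then $\|T_g\eta\|=\|\eta\|$, and so $\widetilde\rho(g)\eta=T_g\eta$. In particular, $\Omega$ is $K$-fixed. Let $\rho$ be the restriction of $\widetilde\rho$ to the cyclic span $H$ of $\Omega$. It is continuous, since $K$ is open.

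\begin{proposition}
The representation $\rho$ is spherical. Its spherical function is
$$
\Phi(g)=\int_{Y_g}\prod_b\varphi\bigl(\delta_{g,y}(a_+(b)),\,\delta_{g,y}(a_-(b))\bigr)\,d\mu(y).
$$
\end{proposition}

\pr{Proof.}
The integral is $\la T_g\Omega,\Omega\ra$. Denote the integrand, extended by zero, by $\psi_g$. Let $g\in G[e_0]$. For large $m$ no bridge meets both $\Br[e_0]$ and $h^m\Br[e_0]$, and Lemma \ref{l:local}.c gives
$$
\psi_{g^{-1}\cdot h^mgh^{-m}}(y)=\psi_{g^{-1}}(y)\,\psi_g(h^{-m}y).
$$
Since $h$ is ergodic, Lemma \ref{l:extreme} applies.
\fin

\section{The algebras of balls}\label{s:local}

We keep the notation of Subsect.~\ref{ss:rep} and set $\cA[e]=\widetilde\rho(G[e])''$. Our aim is to recover $\pi$ from the algebras $\cA[e_\pm]$. We first show that they can test whether an edge lies on a line. The reason is that $N$ beads of a line admit $N!$ rearrangements, while the number of paths to be examined grows only exponentially.

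\punct{Permutations along a path.}
Fix an oriented edge $e$ and a main type $j$ having legs, and let $k=k_j$. For $N\ge2$ consider all geodesic paths
$$
D=(v_0,v_1,\dots,v_{k(N-1)+2}),\qquad (v_0,v_1)=e.
$$
Each inner vertex of $D$ has $n-1$ {\it side branches}. We {\it mark} the vertices $u_i=v_{1+k(i-1)}$, $i=1,\dots,N$, and fix isomorphisms identifying their collections of side branches. Permuting these collections, we get a homomorphism $\sigma\mapsto g_{D,\sigma}$ from the symmetric group $S_N$ to $G[e]$.

Let $E_D$ be the event that $D$ lies on a $j$-line. These events form a partition of
$$
\Lambda(e,j)=\{y:\ y(e)=\ell_j\}.
$$
On $E_D$ all $g_{D,\sigma}$ are admissible, preserve $E_D$, and displace nothing. In general, let $r_D(y)$ be the proportion of $\sigma\in S_N$ such that $g_{D,\sigma}$ is admissible at $y$.

\begin{lemma}\label{l:count}
The numbers $\eps_N=\sum_D\int_{Y\setminus E_D}r_D\,d\mu$ tend to $0$.
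\end{lemma}

\pr{Proof.}
{\it Step 1. A bound for $r_D$.} Fix $y$ and $D$. Permanent edges divide the inner vertices of $D$ into {\it segments}. Call an inner vertex {\it smooth} if neither of its two edges in $D$ is permanent. A segment has at most two non-smooth vertices.

Let $g_{D,\sigma}$ be admissible, with rearrangement $f$. By Lemma \ref{l:local}.a, $f$ permutes the inner vertices and fixes the two ends of $D$. It fixes each permanent edge $d$ of $D$. For the first and the last edge this holds because their balls are fixed. For any other, $fd$ is an edge of $D$, and $\Br[fd]=f\Br[d]$ contains the same end of $D$ and as many inner vertices as $\Br[d]$. Consequently $f$ fixes the non-smooth vertices and preserves each segment, and $\sigma$ preserves the set of marked vertices of each segment.

A side edge at a smooth vertex either is permanent or is a track edge at a junction. So $f$ sends it to an edge. Therefore $f(u_i)=u_{\sigma(i)}$ for smooth $u_i$, and $u_{\sigma(i)}$ is smooth too.

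Divide the marked vertices into {\it blocks}: the smooth marked vertices of one segment form a block, and each non-smooth marked vertex is a block by itself. Let $l_1,\dots,l_m\ge1$ be the sizes of the consecutive blocks. There are at most $2^m$ possibilities for $\sigma$ on the non-smooth vertices, and at most $l!$ on a block of size $l$ on a line. On a segment of a track, $f$ preserves or reverses the order of the skeleton vertices, by R3. So for a block of size $l$ on a track, containing $s$ skeleton vertices, there are at most $2\,l!/s!\le2\exp(1/\theta)\,l!\,\theta^s$ possibilities. Thus
\begin{equation}\label{eq:r}
r_D(y)\le C^m\,\frac{l_1!\cdots l_m!}{N!}\,\theta^{S},\qquad C=4\exp(1/\theta),
\end{equation}
where $S$ is the number of smooth marked skeleton vertices.

\smallskip
{\it Step 2. Summation over paths.} The measure $\mu$ is $K$-invariant. So instead of summing the integrals of the right side of \eqref{eq:r} over $D$, we can fix $D$ and insert a factor $n$ for each inner vertex. Record for each edge of $D$ whether it is a permanent, a line, or a track edge. This word determines the blocks. Fix the word and integrate $\theta^S$ vertex by vertex, using the Markov property. An inner vertex contributes at most

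\smallskip
--- $n\cdot\frac1n=1$, if both its edges are line edges;

--- $n\cdot2\theta$, if it is marked and both its edges are track edges (it is a particle with conditional probability $\le\theta$, and otherwise it gives the factor $\theta$);

--- $n$ in the remaining cases.
\smallskip

The stretch of $D$ from the first to the last vertex of a smooth block of size $l$ therefore contributes at most $1$ on a line, and at most $n^{kl}(2\theta)^l\le2^{-l}$ on a track. At most $km$ inner vertices and at most $km$ edges lie outside these stretches. The letters inside a stretch repeat the letter preceding it, so at most $3^{km}$ words have given $l_1,\dots,l_m$. Hence the terms with $m\ge2$ contribute to $\eps_N$ at most
$$
\sum_{m=2}^N C_1^m\sum_{l_1+\dots+l_m=N}\frac{l_1!\cdots l_m!}{N!},\qquad C_1=(3n)^kC.
$$
We have $\sum_{l=1}^{N-1}l!\,(N-l)!\le4(N-1)!$. By induction on $m$, the inner sum is at most
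$$
4^{m-1}\frac{(N-m+1)!}{N!}\le\frac{4^{m-1}}{N\,(m-1)!}.
$$
So the whole contribution is $O(1/N)$.

If $m=1$, then $D$ lies in one track or in one line. Tracks contribute at most $C\,2^{-N}$. For a given $y$ at most one path $D$ lies on a line. Outside $E_D$ this is a $j'$-line with $j'\ne j$, and R4 forces $\sigma(i)\equiv i \pmod{k_{j'}}$ for all $i$. The proportion of such $\sigma$ tends to $0$.
\fin

\punct{Detection of lines.}
We say that $\eta\in\cH$ is {\it $(e,j)$-symmetric} if $\|\eta(y)\|$ is bounded and $\1_{E_D}\eta$ is fixed by $\widetilde\rho(g_{D,\sigma})$ for all $N$, $D$, $\sigma$.

\begin{lemma}\label{l:detect}
There is a self-adjoint operator $X(e,j)\in\cA[e]$ such that $X(e,j)\eta=\1_{\Lambda(e,j)}\eta$ for all $(e,j)$-symmetric $\eta$.
\end{lemma}

\pr{Proof.}
For a given $N$ enumerate the paths as $D_1,\dots,D_t$. Consider the projections $Q_i$ and the contraction $B_N$ given by
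$$
Q_i=\frac1{N!}\sum_{\sigma}\widetilde\rho(g_{D_i,\sigma}),\qquad B_N=(1-Q_t)\cdots(1-Q_1).
$$
Let $\eta$ be symmetric and $\|\eta(y)\|\le1$. Put $\eta_0=\zeta_0=\eta$,
$$
\eta_i=\eta_{i-1}-\1_{E_{D_i}}\eta,\qquad \zeta_i=(1-Q_i)\zeta_{i-1}.
$$
Since $Q_i$ fixes $\eta_{i-1}-\eta_i$, we have
$$
\zeta_i-\eta_i=(1-Q_i)(\zeta_{i-1}-\eta_{i-1})-Q_i\eta_i,
$$
and the two summands are orthogonal. The section $\eta_i$ vanishes on $E_{D_i}$, so
$\|Q_i\eta_i\|^2=\la Q_i\eta_i,\eta_i\ra\le\int_{Y\setminus E_{D_i}}r_{D_i}\,d\mu$. Therefore
$$
\|B_N\eta-(1-\1_{\Lambda(e,j)})\eta\|^2=\|\zeta_t-\eta_t\|^2\le\sum_i\|Q_i\eta_i\|^2\le\eps_N.
$$
Reversing the enumeration, we get the same estimate for $B_N^*$. Take for $X(e,j)$ any weak limit point of $1-\frac12(B_N+B_N^*)$.
\fin

\punct{Sliding a bridge.}
Let $E_\pm$ be the following event: $e_+$ is the middle edge of a bridge $b_0$, its head has type $+$, and the particle $a_\pm(b_0)$ is adjacent to a vertex of type $1$. The event $E=E_+\cap E_-$ has positive measure. Define an isometry $J:Z\to\cH$ by placing a vector in the factor $b_0$:
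$$
(J\zeta)(y)=\mu(E)^{-1/2}\,\1_E(y)\ \zeta\otimes\bigl(\otimes_{b\ne b_0}\xi\bigr).
$$

\begin{proposition}\label{p:slide}
For $\gamma\in F\setminus\{1\}$ there are operators $U_\pm(\gamma)\in\cA[e_\pm]$ such that
$$
U_\pm(\gamma)^*=U_\pm(\gamma^{-1}),\qquad U_+(\gamma)J=J\pi(\gamma,1),\qquad U_-(\gamma)J=J\pi(1,\gamma).
$$
Moreover, $JZ\subset H$.
\end{proposition}

\pr{Proof.}
We construct $U_+$; the other sign is symmetric. Represent $\gamma$ by a loop without backtracking $j_2=1,j_3,\dots,j_r=1$ in $\Delta$. It does not visit $0$. A {\it frame} $c$ consists of a geodesic path $w_0,\dots,w_{r+1}$ in $\Br[e_+]$ starting at the head of $e_+$, and of a neighbor $x\ne w_0,w_2$ of $w_1$. There are finitely many frames, and they are the same for $\gamma$ and $\gamma^{-1}$.

\smallskip
{\it Step 1. The events $E(c,\gamma)$.} Consider the edges leaving $w_0$, $w_1$, and those $w_i$, $2\le i\le r$, for which $j_i$ has valence $2$. Omit $e_-$, $w_1x$, and the edges of the path. We call the remaining ones {\it test edges}. Let $E(c,\gamma)$ be the event that their colors are $\lambda_+$ at $w_0$, $\lambda_*$ at $w_1$, and $\lambda_{j_i}$ at $w_i$.

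On this event $w_0$ has type $+$ and $w_2$ has type $1$, and the test edges exhaust their legs. So $w_1$ has a bridge edge and a track edge. Hence it is the particle $a_+(b_0)$, and its track edges are $w_1w_2$ and $w_1x$. Since junctions are not adjacent, we see successively that $w_2,\dots,w_r$ is a lift of our loop to the skeleton, and that $w_rw_{r+1}$ has color $10$. Conversely, on $E_+$ exactly one frame has these properties. Thus
$$
E_+=\bigsqcup_cE(c,\gamma).
$$

{\it Step 2. Their indicators.} A test edge $vw$ has color $\lambda_j$ iff two of the other $n$ edges at $w$ have color $\ell_j$, and then this pair is unique. So the indicator of $E(c,\gamma)$ is a sum of products of indicators of events $\Lambda(e,j)$. In each product the balls $\Ba[e]$ are disjoint and lie in $\Ba[e_+]$. Replacing the indicators by the operators $X(e,j)$, we get a self-adjoint operator $X(c,\gamma)\in\cA[e_+]$.

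We claim that $X(c,\gamma)$ acts as multiplication by $\1_{E(c,\gamma)}$ on the vectors
\begin{equation}\label{eq:vectors}
\Omega,\qquad \1_{E_-}\Omega,\qquad J\zeta,\qquad \1_{E(c,\gamma)}J\zeta.
\end{equation}
Indeed, let $(e,j)$ be one of the pairs used. On $E_D$ the element $g_{D,\sigma}$ displaces nothing and changes nothing outside $\Br[e]$. It does not affect the events $E_\pm$, since they concern paths without beads issuing from $e_+$, whereas the tail of $e$ is a bead. So the vectors \eqref{eq:vectors} are $(e,j)$-symmetric. They remain so after multiplication by the indicators of the other factors of a product. It remains to apply Lemma \ref{l:detect} to the factors one by one.

\smallskip
{\it Step 3. The slide.} Choose an involution $g_c\in G[e_+]$ that exchanges, by isomorphisms, the side branches at $w_i$ with those at $w_{r+2-i}$ for $2\le i\le r$, exchanges $\Br[w_1x]$ with $\Br[w_rw_{r+1}]$, and is trivial elsewhere. It is admissible on $E(c,\gamma^{-1})$, with
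$$
f(w_0)=w_0,\qquad f(w_1)=w_1,\qquad f(w_i)=w_{r+2-i}\quad(2\le i\le r).
$$
This rearrangement takes the particle $a=w_1$ off the top of its stack and puts it on the top of the stack at the other end of the path. It maps $E(c,\gamma^{-1})$ onto $E(c,\gamma)$ and does not affect $E_-$. We have $\tau(fa)=w_2$ and $f(\tau(a))=w_r$, so the displacement of $a$ is $\gamma$. No other particle is displaced. Therefore
$$
\widetilde\rho(g_c)\,\1_{E(c,\gamma^{-1})}J\zeta=\1_{E(c,\gamma)}J\pi(\gamma,1)\zeta,
$$
and the operators
$$
U_+(\gamma)=\sum_cX(c,\gamma)\,\widetilde\rho(g_c)\,X(c,\gamma^{-1})
$$
have the required properties.

Finally, let $X_+=\sum_cX(c,\gamma)$ for some $\gamma\ne1$, and let $X_-$ be its counterpart for $e_-$. Then $X_+X_-\Omega=\1_E\Omega$, so $J\xi\in H$. The space $H$ is invariant under $\cA[e_\pm]$, and $\xi$ is cyclic. Hence $JZ\subset H$.
\fin

\punct{Proof of Theorem \ref{th:2}.}
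Let $Z$, $\cM_\pm$ be as in the theorem. The algebras $\widehat\cM_+=\cM_+\,\ov\otimes\,B(\ell^2)$ and $\widehat\cM_-=\cM_-\otimes1$ commute, and the first one has a cyclic vector in $Z\otimes\ell^2$. Choosing countable sets of unitary generators, we get a cyclic representation of $F_\infty\times F_\infty$, where $F_\infty$ is the free group of countable rank. Embed $F_\infty$ in $F$, and let $\pi$ be the induced representation of $F\times F$. It is cyclic, and its restriction to $F_\infty\times F_\infty$ contains the initial representation.

Apply Proposition \ref{p:slide} to $\pi$ and restrict $J$ to $Z\otimes\ell^2$. Let $\mathcal N_\pm\subset\rho(G[e_\pm])''$ be the von Neumann algebra in $H$ generated by $U_\pm(\gamma)$, $\gamma\in F_\infty\setminus\{1\}$. The range of $J$ is $\mathcal N_\pm$-invariant, and $x\mapsto J^*xJ$ is a normal $*$-homomorphism of $\mathcal N_\pm$ onto $\widehat\cM_\pm$. Its kernel is a direct summand, so it has a right inverse $\alpha_\pm$ that is a normal $*$-homomorphism. It remains to restrict $\alpha_\pm$ to $\cM_\pm\otimes1$, and $J$ to the product of $Z$ and a unit vector of $\ell^2$.
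\fin

\section{The halting problem}\label{s:halt}

\punct{Nonlocal games.}
A {\it game} consists of a rational probability distribution $\nu(x,x')$ on pairs of questions $x,x'\in\{1,\dots,s\}$ and a function $w(x,x',a,a')\in\{0,1\}$, where the answers $a,a'$ range in $\Z/m\Z$. A {\it commuting strategy} consists of a unit vector $\zeta$ in a Hilbert space and positive operators $A^x_a$, $B^{x'}_{a'}$ such that $\sum_aA^x_a=\sum_{a'}B^{x'}_{a'}=1$ and every $A$ commutes with every $B$. The {\it value} of the game is the supremum, over all such strategies, of
$$
\sum\nu(x,x')\,w(x,x',a,a')\,\la A^x_aB^{x'}_{a'}\zeta,\zeta\ra.
$$
The supremum does not change if we require that all $A$, $B$ be projections (see \cite{Fri}) and that the space be separable.

\begin{theorem}[Lin \cite{Lin}]
There is an algorithm assigning to each Turing machine $\sM$ a game whose value is $\le1/2$ if $\sM$ halts, and is $1$ if $\sM$ does not halt.
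\end{theorem}

Let $\omega=\exp(2\pi i/m)$. The Fej\'er polynomials $p_a(z)=\bigl|\frac1m\sum_{l=0}^{m-1}(z\omega^{-a})^l\bigr|^2$ on the unit circle are nonnegative, their sum is $1$, and $p_a(\omega^{a'})$ is the Kronecker symbol. For the game of $\sM$ consider the following Laurent polynomial in unitaries $u_x$, $u'_{x'}$, where every $u$ commutes with every $u'$:
$$
\Xi_\sM(u,u')=\sum\nu(x,x')\,w(x,x',a,a')\,p_a(u_x)\,p_{a'}(u'_{x'})-\tfrac12.
$$
If $\sM$ halts, then $\Xi_\sM(u,u')\le0$ for all such unitaries. Otherwise this inequality fails for $u_x=\sum\omega^aA^x_a$, $u'_{x'}=\sum\omega^{a'}B^{x'}_{a'}$ obtained from a suitable strategy of projections in a separable space.

\punct{Proof of Theorem \ref{th:3}.}
Group algebras below are taken over $\Q(\sqrt{-1})$. A {\it test} $t$ for $\sM$ consists of self-adjoint elements $b_1,\dots,b_s$ of the group algebra of $V\cap G[e_+]$, self-adjoint elements $b'_1,\dots,b'_s$ of the group algebra of $V\cap G[e_-]$, and an element $z$ of the group algebra of $V$. Put
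$$
f_{\sM,t}=z^*\cdot\Xi_\sM\bigl(\exp(ib),\exp(ib')\bigr)\cdot z\in\ell^1(V).
$$
Tests can be enumerated, and the self-adjoint element $f_{\sM,t}$ can be computed with any precision in the $\ell^1$-norm. Consider the open set
$$
\cO_\sM=\{\Phi\in\cS:\ \Phi(f_{\sM,t})>0\ \text{for some test $t$}\}.
$$

\begin{lemma}\label{l:open}
If $\sM$ halts, then $\cO_\sM$ is empty. Otherwise it is dense in $\cS$.
\end{lemma}

\pr{Reduction of Theorem \ref{th:3} to Lemma \ref{l:open}.}
a) By Theorem \ref{th:1}, $\Sph$ is dense in $\cS$. So the closure of our sequence $\Phi_i$ contains a nonempty open subset of $\cS$, and the sequence meets every dense open set. Run $\sM$, and simultaneously use the table to search for $i$, $t$ with $\Phi_i(f_{\sM,t})>0$. A strict inequality is confirmed by a finite computation, so exactly one of the two processes stops.

b) Take the intersection of $\Sph$ with all nonempty sets $\cO_\sM$. By Theorem \ref{th:1} and the Baire theorem, it is a dense $G_\delta$-set. For any of its elements the same procedure works.

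c) Search for $t$ with $\Max(f_{\sM,t})>0$. This is possible, since $\Max$ is $1$-Lipschitz in the $\ell^1$-norm.
\fin

\pr{Proof of Lemma \ref{l:open}.}
The groups $G[e_+]$ and $G[e_-]$ commute. So if $\sM$ halts, $f_{\sM,t}$ is a nonpositive operator in every unitary representation.

Suppose $\sM$ does not halt. Choose unitaries $u$, $u'$ and a vector $\zeta$ in a separable space with $\la\Xi_\sM(u,u')\zeta,\zeta\ra>0$. Apply Theorem \ref{th:2} to the algebras generated by the $u_x$ and by the $u'_{x'}$. We get a spherical representation $\rho_1$ with spherical function $\Phi_1$, and unitaries
$$
\alpha_+(u_x)+1-\alpha_+(1)\in\rho_1(G[e_+])'',\qquad
\alpha_-(u'_{x'})+1-\alpha_-(1)\in\rho_1(G[e_-])''.
$$
For them the quadratic form of $\Xi_\sM$ is positive on $J\zeta$. Write each of these unitaries as $\exp(iA)$, with a bounded self-adjoint $A$ from the same algebra. By the Kaplansky density theorem, $A$ is a strong limit of a bounded sequence of operators $\rho_1(b)$, where $b$ is a self-adjoint element of the group algebra of $V\cap G[e_\pm]$. The exponentials also converge strongly. So there are $b$, $b'$ such that the element $\Xi=\Xi_\sM(\exp(ib),\exp(ib'))$ is not a nonpositive operator in $\rho_1$.

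Now let $\Phi_0\in\cS$ be arbitrary and $0<\eps<1$. The cyclic representation $(\rho,\Omega)$ defined by $\Phi=(1-\eps)\Phi_0+\eps\Phi_1$ contains $\rho_1$, and the vectors $\rho(z)\Omega$ are dense in it. Hence $\Phi(z^*\Xi z)>0$ for some $z$, i.e., $\Phi\in\cO_\sM$. Let $\eps\to0$.
\fin

\section*{Addendum. Two comments on Theorem \ref{th:3}}

{\bf A.1. The exact complexity.}
Conversely, an oracle for the halting problem computes $\Max$. Indeed, Subsect.~\ref{ss:kernels} describes $\cS$ by an enumerable list of closed semialgebraic conditions on variables lying in the unit disk. By compactness, a true inequality $\Max(f)<q$ with rational $q$ follows from finitely many of them. Such an implication can be verified by Tarski's algorithm, so the true inequalities of this form are enumerable. Thus $\Max$ is Turing equivalent to the halting problem.

\smallskip
{\bf A.2. The two halves of the tree cannot be separated.}

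\begin{propositionA}
For all $\Phi$ from a dense open subset of $\Sph$, the restriction of the spherical representation to $G[e_+]\times G[e_-]$ is not weakly contained in any outer tensor product of unitary representations of the two factors.
\end{propositionA}

\pr{Proof.}
By Ji, Natarajan, Vidick, Wright, and Yuen \cite{JNVWY}, there is a game whose value exceeds the supremum $c$ over the strategies acting in the two factors of a tensor product. Define $\Xi$ for this game, with $c$ instead of $1/2$. The elements $\Xi(\exp(ib),\exp(ib'))$ are nonpositive in outer tensor products, and hence in representations weakly contained in them. By the proof of Lemma \ref{l:open}, this fails on a dense open subset of $\cS$. By Theorem \ref{th:1}, its intersection with $\Sph$ is dense in $\Sph$.
\fin

\end{document}
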